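\documentclass[aps,prd,twocolumn]{revtex4}
\usepackage{amsmath,bm}

\begin{document}

\title{Production of Orbitally Excited Bottomonium Mesons\\ and Prospects for Their Observation at the LHC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Searches for the missing $D$-, $F$- and $G$-wave bottomonium states at the LHC rely on production rates estimated by dimensional scaling. We derive these rates in non-relativistic QCD (NRQCD) for arbitrary orbital angular momentum $L$. In strongly coupled potential NRQCD, all the leading production matrix elements of every multiplet follow from $R^{(L)}(0)$ and two universal power series. We solve the one-loop evolution of these series in closed form, keeping all electric multipoles, and combine them with the gluon fusion and gluon fragmentation amplitudes for all $L$. In lowest order gluon fusion the triplet $D$-waves need no new parameter: $\sigma(^3D)/\sigma(^3P)=\frac{125}{432}{\cal E}\,|R''(0)|^2/(m^2|R'(0)|^2)$, where ${\cal E}$ is the gluonic correlator already extracted from $\chi_c$ production. The $J=1,2,3$ states are populated in the ratios $76:15:84$. Relative to the $\chi_b(2P)$, our estimates of direct production exceed the existing ones by factors of 2--9 for the $D$-waves and 80--160 for the $1F$ states. Normalizing to LHCb data, we find that the $2^3D_J$ states should be produced at 4--9\% of the $\Upsilon(3S)$ rate.
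\end{abstract}

\maketitle

\section{Introduction}

Several of the bottomonium states that were missing a decade ago have now been seen. CMS has resolved the $\chi_{b1}(3P)$ and $\chi_{b2}(3P)$ \cite{CMS}, and Belle and Belle II have reported evidence for the $\Upsilon_1(1D)$ and $\Upsilon_3(1D)$ \cite{Belle}. The $2D$, $1F$ and $1G$ multiplets are expected below $B\bar B$ threshold but have not been found, and no $D$-wave bottomonium state has been seen at a hadron collider.

Godfrey and Moats \cite{GM} combined quark model branching ratios (BR's) with production estimates to identify the most promising signals. Later studies refined the masses and BR's \cite{Segovia,Deng,Wang}, but we know of no improvement on the LHC production rates. These were taken to scale as $(2J+1)|R^{(L)}(0)|^2/M^{2L+2}$, with $M$ the meson mass, because no calculation existed for $L\geq2$.

Some ingredients of such a calculation are known. Colour singlet couplings to two gluons are given in Refs.~\cite{ABC,RW}. The octet matrix elements of $D$-waves have been estimated from velocity scaling \cite{Qiao}, and from one-loop evolution with vanishing initial values \cite{Fan,He,FanB}. Brambilla, Chung and Vairo \cite{BCV,BCV2} expressed the $P$-wave production matrix elements through the wavefunction and one universal correlator ${\cal E}$. Their approach has since been applied to $S$-waves \cite{BCVW} and exotic states \cite{exotic}. To our knowledge it has not been extended to quarkonium with $L\geq2$, and the octet matrix elements for $L\geq3$ have not been obtained by any method.

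We treat all $L$ together. In Section II we factorize the long distance matrix elements (LDMEs), and in Section III we solve their evolution. Cross sections are derived in Section IV, with the spinor algebra given in the appendix. In Section V we use them to estimate event rates. Sections II--IV are derivations at a stated order in the effective theory. Section V also needs model wavefunctions and an interpolation in $p_T$, so its numbers are estimates. We summarize in the final section.

\section{Long Distance Matrix Elements}

We assume NRQCD factorization \cite{BBL}. This includes the requirement that octet LDMEs do not depend on the direction of the Wilson line in their definition \cite{NQS}. The quark has mass $m$, and momentum $m\bm v$ in the rest frame of the pair. In the conjugate amplitude its momentum is $m\bm v'$.

\subsection{Null velocities}

A wavefunction $\psi_M=R(r)Y_{LM}$ begins at the origin with the harmonic polynomial $R^{(L)}(0)\,r^LY_{LM}/L!$. Only the traceless part of an operator with $L$ derivatives acts on it. The traceless part of a polynomial in $\bm v$ is fixed by its values on complex vectors with $\bm v^2=0$. At leading order we may therefore set
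\begin{equation}
\bm v^2=\bm v'^2=0 ,
\end{equation}
which leaves one rotational invariant, $x=\bm v\cdot\bm v'$.

The average of $2a$ components of a unit vector $\bm n$ is the sum over their pairings divided by $(2a+1)!!$. Only pairings of $\bm v$ with $\bm v'$ survive, so that
\begin{equation}
\langle(\bm n\cdot\bm v)^a(\bm n\cdot\bm v')^b\rangle=\delta_{ab}\,\omega_a x^a,\quad
\omega_a=\frac{a!}{(2a+1)!!}.
\label{avg}
\end{equation}
The first values are $\omega_{0,\ldots,4}=1,\frac13,\frac2{15},\frac2{35},\frac8{315}$.

Write $r^LY_{LM}$ in terms of a symmetric traceless tensor $y$. The same average gives $4\pi\omega_L\,y\cdot y^*=1$. Replacing $\bm v$ and $\bm v'$ by $-i\nabla/m$ and $i\nabla'/m$ we find
\begin{equation}
\sum_M x^L\psi_M(\bm r)\psi^*_M(\bm r')\Big|_{0}
=\frac{(2L+1)|R^{(L)}(0)|^2}{4\pi\,\omega_L\,m^{2L}}\equiv N_L .
\label{NL}
\end{equation}
The mass here is $m\approx M/2$, and $1/\omega_L$ grows faster than $2^L$. Each unit of $L$ thus costs about eight times less than the scaling rule of Ref.~\cite{GM} suggests.

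\subsection{Factorization}

We take the following description of the final state from Refs.~\cite{BCV,BCV2}. It applies for $\Lambda_{\rm QCD}\gg mv^2$.

The states containing a given quarkonium have the form $\int d^3r\,\psi(\bm r)|n;\bm r\rangle$. The label $n$ runs over those states of the light fields for which the static pair is a colour singlet at $r=0$. Up to corrections of order $1/N_c^2$, $\psi$ is the quarkonium wavefunction for every $n$. The states $|n;\bm r\rangle$ follow from the static eigenstates by a unitary transformation $U$, constructed in powers of $1/m$. Its coefficients are evaluated at $r=0$, with Coulomb singularities treated as radiative corrections.

Define the \emph{grade} of an operator as its number of relative derivatives minus its power of $1/m$. In the basis of static eigenstates the NRQCD Hamiltonian contains three kinds of terms:
\begin{enumerate}
\item The free kinetic energy $T(\bm p)$ has grade 1. It is a multiple of the unit matrix in $n$.
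\item The static energies and the couplings $\bm p\cdot\bm A/m$ have grade 0, as do those couplings multiplied by powers of $\bm p^2/m^2$.
\item All other terms have negative grade. These include every spin dependent term, such as $\bm\sigma\cdot\bm B/m$ and $\bm\sigma\cdot(\bm p\times\bm E)/m^2$.
\end{enumerate}
Perturbation theory builds $U$ from the off-diagonal terms by means of products, static energy denominators, and commutators with diagonal terms. A commutator with $T(\bm p)$ removes one derivative, so none of these operations raises the grade above zero. Hence $U$ has grade at most zero, and its grade zero part does not act on the quark spins.

Now let a hard process create the pair in colour state $c=1,8$ with an amplitude $f(\bm v)$, expanded in powers of $\bm v$. This operator has grade zero. Hard operators with explicit field strengths or centre-of-mass derivatives have negative grade.

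The amplitude to reach the state $n$ is a differential operator acting on $\psi^*$ at the origin. It vanishes unless at least $L$ derivatives act on $\psi^*$, so it starts at order $m^{-L}$. At that order only grade zero terms contribute, and all their derivatives must act on $\psi^*$. Operator ordering is then immaterial. The amplitude is the degree $L$ part of an ordinary product
\begin{equation}
f(\bm v)\,S_{n,c}(\bm v),
\end{equation}
where $S_{n,c}$ comes from the grade zero part of $U$ at $r=0$. It does not depend on $f$, on $L$, on the spin, or on the radial quantum number.

Multiply $S_{n,c}(\bm v)$ by its conjugate at $\bm v'$, sum over $n$, and average over the colours of the pair. The result is rotationally invariant, so for null velocities it is a series in $x$:
\begin{equation}
W_c(x)=\sum_{k\geq0}w_{c,k}\,x^k .
\end{equation}

In the same way, form the short distance cross section for spin $S$ and colour $c$ from $f(\bm v)$ and its conjugate at $\bm v'$. Sum it over spins and colours, average it over common rotations of $\bm v$ and $\bm v'$, and call the result $H_c(x)$. Using Eq.~(\ref{NL}), the cross section summed over the $J$ values of a multiplet is
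\begin{equation}
\sigma(^{2S+1}L)=N_L\,[x^L]\,\big(H_1W_1+H_8W_8\big),
\label{master}
\end{equation}
where $[x^L]$ denotes the coefficient of $x^L$. The corrections are of higher order in $1/m$ or $1/N_c^2$. The same two functions $W_c$ serve for every multiplet and every process.

\subsection{Individual states}

The term $x^\ell$ of $H_c$ describes a pair with orbital angular momentum $\ell$. The term $x^k$ of $W_c$ acts on it as an irreducible tensor of rank $k=L-\ell$ and leaves the spin untouched. By the Wigner-Eckart theorem, a pair with total angular momentum $J'$ feeds the state $J$ with probability
\begin{equation}
P_{J'J}=(2J+1)(2\ell+1)
\left\{\begin{array}{ccc}\ell&J'&S\\ J&L&k\end{array}\right\}^2 .
\label{sixj}
\end{equation}
Different values of $\ell$ do not interfere, because $W_c$ has equal degree in $\bm v$ and $\bm v'$.

In the normalization of Ref.~\cite{BBL}, the squared norms of the spin and colour matrices give factors $d_1=2N_c$ and $d_8=N_c^2-1$. The LDMEs of a state $^{2S+1}L_J$ are then
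\begin{equation}
\langle{\cal O}_c(^{2S+1}\ell_{J'})\rangle
=\frac{2J'+1}{2\ell+1}P_{J'J}\,d_c\,m^{2\ell}N_L\,w_{c,L-\ell}.
\label{ldme}
\end{equation}

The lowest coefficients are known. At zeroth order $w_{1,0}=1$ and $w_{8,0}=0$. A single dipole coupling cannot connect two colour singlets, so $w_{1,1}=0$. For the $\chi_{Q0}$, Ref.~\cite{BCV} found
\begin{equation}
\langle{\cal O}_8(^3S_1)\rangle=\frac{3N_c}{2\pi}|R'(0)|^2\frac{\cal E}{9N_cm^2}.
\end{equation}
Comparing with Eq.~(\ref{ldme}) for $N_c=3$ gives
\begin{equation}
w_{8,1}=\frac{\cal E}{36}=\frac49\,t,\qquad t\equiv\frac{\cal E}{16}.
\label{w81}
\end{equation}
The octet LDME with $\ell=L-1$ is therefore fixed for \emph{every} $L$ by $P$-wave data. For example, for a $^3D_J$ state
\begin{equation}
\sum_{J'}\langle{\cal O}_8(^3P_{J'})\rangle=(2J+1)\frac{5\,{\cal E}}{12\pi m^2}|R''(0)|^2 .
\end{equation}

\section{Scale Dependence}

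The dependence of $W_c$ on the factorization scale $\mu$ comes from gluons with energies near $\mu$. The amplitude for the pair to emit a gluon of energy $q\ll m$, direction $\bm n$, colour $A$ and transverse polarization $\bm\epsilon$ is
\begin{equation}
\frac gq\left[T^A_Q\frac{\bm v\cdot\bm\epsilon^*}{1-\bm n\cdot\bm v}
-T^A_{\bar Q}\frac{\bm v\cdot\bm\epsilon^*}{1+\bm n\cdot\bm v}\right].
\end{equation}
Multiply this by its conjugate at $\bm v'$. The polarization sum gives $x-(\bm n\cdot\bm v)(\bm n\cdot\bm v')$, and phase space gives $(\alpha_s/\pi)\,d\ln q$ times an average over $\bm n$. Expanding the denominators and using Eq.~(\ref{avg}), we find that $x^k$ appears with coefficient
\begin{equation}
\gamma_k=\omega_{k-1}-\omega_k,\qquad
\gamma_{1,2,3}=\tfrac23,\ \tfrac15,\ \tfrac8{105},
\end{equation}
and with the colour operator $T_Q^A+(-1)^kT^A_{\bar Q}$ on each side. This is the emission of an E$k$ gluon. As a check, $\sum_k\gamma_kx^k=1-\theta\coth\theta$ with $\cosh\theta=1-x$, which is the familiar cusp function.

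The remaining one-loop graphs are virtual or attach the gluon to the Wilson line. Each depends on at most one velocity. By rotational invariance their sum is constant for null velocities. It equals its value for a pair at rest, where real and virtual terms cancel \cite{BBL,NQS}. The Coulomb singularity of the virtual exchange belongs to the wavefunction.

For odd $k$ the colour operator takes the anticommutator of $T^A$ with the colour matrix of the pair. From $\{T^A,T^B\}=\delta^{AB}/N_c+d^{ABC}T^C$, its weights are $4C_F$ for $1\to8$, $2/N_c$ for $8\to1$, and $(N_c^2-4)/N_c$ for $8\to8$. For even $k$ it takes the commutator, with weight $N_c$ for $8\to8$ and zero otherwise.

Let $o(x)$ and $e(x)$ be the odd and even parts of $\sum_k\gamma_kx^k$. The row vector $W=(W_1,W_8)$ then obeys
\begin{equation}
\frac{dW}{d\ln\mu}=\frac{\alpha_s}{\pi}\,W\,\Gamma,\qquad
\Gamma=\begin{pmatrix}0&\frac23o\\[2pt] \frac{16}3o&\frac53o+3e\end{pmatrix}.
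\label{rge}
\end{equation}
The dipole term reproduces the known mixing of $S$- and $P$-wave operators \cite{BBL,BKL}. It is the only term needed for the $D$-wave problems of Refs.~\cite{Fan,He,FanB}. For $L\geq3$ the higher multipoles contribute at the same order in $v$ and must be kept.

The coefficient of $x$ in Eq.~(\ref{rge}) gives $dt/d\ln\mu=\alpha_s/\pi$, in agreement with Ref.~\cite{BCV}. Since $\Gamma$ does not depend on $\mu$, the general solution is
\begin{equation}
W(x)=C(x)\,e^{t\,\Gamma(x)},\qquad C(x)=(1,0)+O(x^2),
\label{sol}
\end{equation}
where $C$ is scale independent at this order. Its linear term vanishes by Eq.~(\ref{w81}) and $w_{1,1}=0$.

The $O(x^2)$ terms of $C$ are new non-perturbative constants. Where they are needed we set them to zero and call the result the \emph{evolution estimate}. It contains all the leading logarithms and the measured value of ${\cal E}$. With $a=\frac56o+\frac32e$ and $\Delta^2=a^2+\frac{32}9o^2$ it is
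\begin{align}
W_1&=e^{ta}\left(\cosh t\Delta-\frac a\Delta\sinh t\Delta\right),\nonumber\\
W_8&=\frac{2o}{3\Delta}\,e^{ta}\sinh t\Delta .
\label{closed}
\end{align}
Up to $G$-waves we need the following coefficients:
\begin{align}
w_{1,2}&=\tfrac{64}{81}t^2,\quad w_{1,3}=\tfrac{640}{2187}t^3,\quad w_{8,2}=\tfrac{20}{81}t^2,\nonumber\\
w_{8,3}&=\tfrac{16}{315}t+\tfrac2{15}t^2+\tfrac{152}{729}t^3,\nonumber\\
w_{8,4}&=\tfrac{32}{567}t^2+\tfrac8{81}t^3+\tfrac{1780}{19683}t^4 .
\label{ws}
\end{align}

\section{Production Cross Sections}

We express the results relative to a triplet $P$-wave multiplet, so that the parton luminosities and powers of $\alpha_s$ cancel:
\begin{equation}
\frac{\sigma(^{2S+1}L)}{\sigma(^3P)}=\rho_L\,
\frac{|R^{(L)}(0)|^2}{m^{2L-2}\,|R'(0)|^2}.
\label{rho}
\end{equation}

\subsection{Gluon fusion}

The $p_T$ integrated cross section at the LHC is dominated at lowest order by $gg\to Q\bar Q$. We show in the appendix that, up to a common factor,
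\begin{equation}
H_1=\langle D\rangle,\qquad H_8=\tfrac52\langle D\rangle+\tfrac92\langle uD\rangle .
\label{H}
\end{equation}
The brackets mean that $u^a$ is replaced by $\omega_ax^a$. For spin singlets $D=1/(1-u^2)$, and for spin triplets
\begin{equation}
D=\frac{3x-2u+\frac12x^3-x^2u+\frac54xu^2-u^3}{1-u^2}.
\label{D}
\end{equation}
For triplets $\langle D\rangle$ is odd in $x$. For odd $\ell\geq3$ its coefficient is $\frac12\omega_{\ell-3}-\omega_{\ell-2}+\frac{17}4\omega_{\ell-1}-3\omega_\ell$. The first terms of the two series are
\begin{align}
H_1&=\tfrac73x+\tfrac{59}{105}x^3+\cdots,\nonumber\\
H_8&=\tfrac{35}6x+\tfrac{33}{10}x^2+\tfrac{59}{42}x^3+\cdots .
\label{Hs}
\end{align}

The singlet series can be checked against known two-gluon widths. Normalized to the $^1S_0$ width, it gives
\begin{equation}
\sum_J(2J+1)\Gamma_{gg}=\frac{8\pi\alpha_s^2}{3m^2}\,N_L\,[x^L]H_1 .
\end{equation}
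In units of $\alpha_s^2|R^{(L)}(0)|^2/m^{2L+2}$ this is 14 for the $^3P_J$ states and $413/9$ for the $^3F_J$ states. The published widths \cite{ABC,RW}, as tabulated in Ref.~\cite{GM}, give $6+5\cdot\frac85=14$ and $5\cdot\frac{919}{135}+16\cdot\frac{20}{27}=\frac{413}9$.

For the $P$-waves, Eq.~(\ref{master}) has only the term $\frac73N_1$. Hence
\begin{equation}
\rho_L=\frac{2L+1}{21\,\omega_L}\,[x^L]\,(H_1W_1+H_8W_8).
\end{equation}
The results are listed in Table~\ref{tab:rho}.

For triplet $D$-waves the only term is $\frac{35}6w_{8,1}$, and we obtain
\begin{equation}
\frac{\sigma(^3D)}{\sigma(^3P)}=\frac{125}{432}\,{\cal E}\,\frac{|R''(0)|^2}{m^2|R'(0)|^2}.
\label{Dwave}
\end{equation}
This does not involve $C(x)$, so it does not rely on the evolution estimate. The octet pairs are made as $^3P_0$ and $^3P_2$ in the ratio $3:4$. By Eq.~(\ref{sixj}) the first feeds only $J=1$, while the second feeds $J=1,2,3$ in the ratios $1:15:84$. It follows that
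\begin{equation}
\sigma(^3D_1):\sigma(^3D_2):\sigma(^3D_3)=76:15:84 .
\label{pop}
\end{equation}

For triplet $F$-waves
\begin{equation}
\rho_3=\frac{59}{18}+\frac{77}{144}\,{\cal E}
+\frac{245}{36}\,(2w_{1,2}+5w_{8,2}).
\label{Fwave}
\end{equation}
The first term is the colour singlet contribution, and the second is fixed by $P$-wave data. Only the last needs the evolution estimate. With an ultraviolet cutoff each $w_{c,k}$ is a sum of squared moduli, so in such a scheme the first two terms are a lower bound at this order.

\subsection{Gluon fragmentation}

For $p_T\gg M$ the lowest order process is $g^*\to Q\bar Q$, which makes a spin triplet octet. From the appendix,
\begin{equation}
H_1=0,\qquad H_8\propto1+\tfrac1{12}x^2 .
\label{frag}
\end{equation}
The second term is the $^3D_1$ component of the vector current. With Eq.~(\ref{NL}) it reproduces the known ratio $25|R''(0)|^2/(8m^4|R(0)|^2)$ of $^3D_1$ and $^3S_1$ leptonic widths.

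The fragmentation function is concentrated at unit momentum fraction, so the ratio in Eq.~(\ref{rho}) does not depend on $p_T$:
\begin{equation}
\rho_L=\frac{2L+1}{4t\,\omega_L}\,[x^L]\left(1+\tfrac1{12}x^2\right)W_8 .
\end{equation}
The same formula applies to $q\bar q$ annihilation. The $D$-waves are now populated in the ratios $3:5:7$. These results are less secure than Eq.~(\ref{Dwave}). They need the evolution estimate, and the next order in $\alpha_s$ is known to be important for $P$-waves at large $p_T$.

\begin{table*}[t]
\caption{The coefficients $\rho_L$ of Eq.~(\ref{rho}), with $t={\cal E}/16$. In gluon fusion, the constant and linear terms for $^1D$, $^3D$ and $^3F$ are independent of $C(x)$. The other entries use Eq.~(\ref{ws}).\label{tab:rho}}
\begin{ruledtabular}
\begin{tabular}{lll}
Multiplet&Gluon fusion&Gluon fragmentation\\ \hline
$^1D$&$\frac5{21}+\frac{25}{21}t+\frac{475}{189}t^2$&--\\[3pt]
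$^3D$&$\frac{125}{27}t$&$\frac{125}{54}t$\\[3pt]
$^3F$&$\frac{59}{18}+\frac{77}9t+\frac{4655}{243}t^2$&$\frac{581}{216}+\frac{49}{12}t+\frac{4655}{729}t^2$\\[3pt]
$^3G$&$\frac{435}{28}t+\frac{215}8t^2+\frac{15575}{486}t^3$&$\frac{655}{96}t+\frac{35}4t^2+\frac{15575}{1944}t^3$\\[2pt]
\end{tabular}
\end{ruledtabular}
\end{table*}

\section{Search Strategies}

\subsection{Production}

The fit to $\chi_c$ production in Ref.~\cite{BCV} gives ${\cal E}(1.5~{\rm GeV})=1.94\pm0.04$, or $t=0.12$. At one loop, $t$ increases by $\frac2{\beta_0}\ln[\alpha_s(1.5~{\rm GeV})/\alpha_s(m)]$ on running to the $b$-quark mass. Taking $\beta_0=25/3$ and couplings of 0.35 and 0.21, we get $t=0.24$.

The LHCb sample that we use has $6<p_T<40$~GeV \cite{LHCb}, which lies between the two regimes of Section IV. We therefore give two estimates. The first is gluon fusion with $t=0.24$. The second is fragmentation with $t=0.12$, a lower scale being reasonable when a steep spectrum restricts the gluon energy. Their spread indicates the uncertainty but is not a bound.

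To isolate the effect of the production calculation we take $m=4.977$~GeV, the wavefunctions and all BR's from Ref.~\cite{GM}. In GeV units $R^{(L)}(0)$ is 1.758 for the $2P$ state, 1.749 for $3P$, 1.130 for $1D$, 1.530 for $2D$, 0.974 for $1F$ and 1.005 for $1G$. These are the spin singlet values, except for the $1F$ where we use the $^3F_3$ value. The resulting ratios are given in Table~\ref{tab:ratio}.

\begin{table}[t]
\caption{Direct production relative to the $\chi_b(2P)$ triplet, summed over $J$. The last column is formed from the numbers of mesons quoted in Ref.~\cite{GM}.\label{tab:ratio}}
\begin{ruledtabular}
\begin{tabular}{llll}
State&Fragmentation&Fusion&Ref.~\cite{GM}\\ \hline
$1^1D$&--&$1.1\times10^{-2}$&$8.0\times10^{-4}$\\
$1^3D$&$4.6\times10^{-3}$&$1.9\times10^{-2}$&$2.4\times10^{-3}$\\
$2^3D$&$8.5\times10^{-3}$&$3.4\times10^{-2}$&$3.7\times10^{-3}$\\
$1^3F$&$1.6\times10^{-3}$&$3.2\times10^{-3}$&$2.0\times10^{-5}$\\
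$1^3G$&$2.1\times10^{-5}$&$1.2\times10^{-4}$&$\sim10^{-7}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

For absolute numbers we use the benchmark of Ref.~\cite{GM}, a sample of $8.6\times10^8$ $\Upsilon(1S)$ mesons. LHCb finds that 2.8--7.6\% of them come from the $\chi_b(2P)$, depending on the $p_T$ bin \cite{LHCb}. Most events are at low $p_T$, so we take 3.5\%.

We assume equal $\chi_{b1}(2P)$ and $\chi_{b2}(2P)$ populations. Their BR's to $\gamma\Upsilon(1S)$ are 9.2\% and 7.0\%, which gives $1.86\times10^8$ of each. The LHCb dimuon yields imply $1.7\times10^8$ $\Upsilon(3S)$ mesons, whose decays account for $4.4\times10^7$ of these states. This leaves $3.3\times10^8$ produced directly. We omit the unobserved $\chi_{b0}(2P)$ contribution, which lowers our yields.

This number is 14 times the $2P$ yield of Ref.~\cite{GM}. The $P$-wave estimates there were compared with reconstructed events, which include a photon efficiency of 10--25\% \cite{LHCb}. Our numbers contain no photon efficiency. The gains in Table~\ref{tab:events} thus combine this change of normalization with the new ratios in Table~\ref{tab:ratio}.

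\begin{table*}[t]
\caption{Estimated yields for $8.6\times10^8$ $\Upsilon(1S)$ mesons, before photon efficiencies. Ranges run from the fragmentation estimate to the gluon fusion estimate. Each chain consists of E1 transitions followed by decay to $\mu^+\mu^-$. Feed-down is from the $2P$, $3P$ and $2D$ states for $1D$, $2D$ and $1F$ respectively. For the $1F$ multiplet we use the smallest of the three leading BR's in Ref.~\cite{GM}.\label{tab:events}}
\begin{ruledtabular}
\begin{tabular}{lllllll}
State&Chain&BR&Direct ($10^6$)&Feed-down ($10^6$)&Events&Ref.~\cite{GM}\\ \hline
$1^3D_3$&$1^3P_2\to1^3S_1$&$4.3\times10^{-3}$&0.7--2.9&2.2&13,000--22,000&2700\\
$1^3D_2$&$1^3P_1\to1^3S_1$&$6.3\times10^{-3}$&0.5&3.9&28,000&6500\\
$1^3D_1$&$1^3P_1\to1^3S_1$&$2.4\times10^{-3}$&0.3--2.7&1.5&4400--10,000&1200\\
$2^3D_3$&$2^3P_2\to2^3S_1$&$1.3\times10^{-3}$&1.3--5.4&1.0&3000--8300&125\\
$2^3D_2$&$2^3P_1\to2^3S_1$&$2.1\times10^{-3}$&0.9--1.0&1.7&5600&252\\
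$2^3D_1$&$2^3P_1\to2^3S_1$&$6.5\times10^{-4}$&0.6--4.9&0.7&800--3600&37\\
$1^3F_J$&$1D\to1P\to1S$&$1.9\times10^{-3}$&0.5--1.1&0.4--0.9&1800--3700&$\sim75$\\
\end{tabular}
\end{ruledtabular}
\end{table*}

\subsection{The $1D$ states}

Direct production supplies 15--45\% of the $1D$ states, compared with about 3\% in Ref.~\cite{GM}. In both regimes almost half of the direct yield has $J=3$. The LHC is therefore well suited to confirming the $\Upsilon_3(1D)$, for which the Belle evidence is $3.0\sigma$ \cite{Belle}. We find $\sigma(1^3D_2)/\sigma(\Upsilon(2S))\approx0.013$, well below the ATLAS limit of 0.55 \cite{ATLAS}.

The ratio of direct $J=2$ to $J=1$ production is $15/76$ in fusion and $5/3$ in fragmentation. Its rise with $p_T$ would test the mechanism without any knowledge of the wavefunctions.

\subsection{The $2D$ states}

We obtain the $2D$ feed-down by scaling the direct $2P$ yield to the $3P$ states with $|R'(0)|^2$. The total $2^3D_J$ yield is then $(6\text{--}15)\times10^6$, or 4--9\% of the $\Upsilon(3S)$ yield. This is comparable to the $1D$ yield, whereas in Ref.~\cite{GM} it was eight times smaller. Direct production makes the $2^3D_3$ the most abundant member at low $p_T$.

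There is a check that does not use NRQCD. For $p_T>24$~GeV, LHCb measures that 34--44\% of $\Upsilon(3S)$ mesons come from the $\chi_b(3P)$ \cite{LHCb}. The ratio $\Gamma(3P\to2D\gamma)/\Gamma(3P\to3S\gamma)$ is 0.19 for $J=1$ and 0.20 for $J=2$ \cite{GM}. The product does not involve the unknown $3P$ total widths. It shows that in this region feed-down alone gives $2D$ states at 6--9\% of the $\Upsilon(3S)$ rate. The corresponding total in Ref.~\cite{GM} is 0.09\%.

A search should therefore add a photon of about 185~MeV to the $\chi_b(2P)\to\gamma\Upsilon(2S)$ samples that the experiments already reconstruct.

\subsection{The $1F$ and $1G$ states}

Direct $1F$ production is not negligible. We find about $10^6$ mesons, to be compared with about 500 in Ref.~\cite{GM}, and the direct yield is as large as the feed-down. For gluon fusion, 83\% of it comes from the first two terms of Eq.~(\ref{Fwave}), so this conclusion does not rest on the evolution estimate. The obstacle to observing these states is the efficiency for three photons.

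We expect $(0.7\text{--}4)\times10^4$ $1^3G_J$ mesons, compared with order one in Ref.~\cite{GM}. With four photons in the decay chain they remain out of reach.

\section{Summary}

We have derived the leading NRQCD production rates of quarkonium for arbitrary $L$. Equations~(\ref{master}) and (\ref{ldme}) reduce all the LDMEs to $R^{(L)}(0)$ and two universal series. Equations~(\ref{sol}) and (\ref{closed}) solve their one-loop evolution. In lowest order gluon fusion, the $D$-wave rate and spin populations, Eqs.~(\ref{Dwave}) and (\ref{pop}), contain no parameter beyond those of $P$-wave production. The same is true of most of the $F$-wave rate.

The rates fall much more slowly with $L$ than had been assumed. Among the unobserved multiplets, the $2^3D_J$ states in $\gamma\gamma\mu^+\mu^-$ are the most promising target.

Our short distance coefficients are of lowest order, and we have not estimated detector efficiencies or backgrounds. The LDMEs of Eq.~(\ref{ldme}) can be used unchanged with higher order coefficients to predict $p_T$ distributions.

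\appendix
\section{The Short Distance Amplitudes}

Let the gluons have momenta $(E,\pm\bm k)$, with $\bm k$ along the third axis, colours $A,B$ and transverse polarizations $\bm\epsilon_{1,2}$. Let the quark have momentum $\bm p$, and put $z=p_3/E$. We use the spinors
\begin{equation}
u_Q=\sqrt{E+m}\begin{pmatrix}\xi\\ \frac{\bm\sigma\cdot\bm p}{E+m}\xi\end{pmatrix},\;\;
v_{\bar Q}=\sqrt{E+m}\begin{pmatrix}\frac{-\bm\sigma\cdot\bm p}{E+m}\eta\\ \eta\end{pmatrix}.
\end{equation}
Between $\xi^\dagger$ and $\eta$, the matrices $1$, $\bm\Sigma$ and $\gamma^1\gamma^2\gamma^3$ reduce to $-2\bm\sigma\cdot\bm p$, $-2\bm p$ and $-2im$. The matrix $\bm\gamma$ reduces to
\begin{equation}
\bm G=2E\bm\sigma-\frac{2\bm p\,(\bm\sigma\cdot\bm p)}{E+m}.
\end{equation}

The numerator of the quark exchange graph is
\begin{equation}
\bar u_Q(\bm\gamma\cdot\bm\epsilon_1)[m-\bm\gamma\cdot(\bm p-\bm k)](\bm\gamma\cdot\bm\epsilon_2)v_{\bar Q}=X+Y,
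\end{equation}
where
\begin{align}
X&=(\bm\epsilon_1\!\cdot\bm p)(\bm\epsilon_2\!\cdot\bm G)+(\bm\epsilon_2\!\cdot\bm p)(\bm\epsilon_1\!\cdot\bm G)
+2im(\bm\epsilon_1\!\times\bm\epsilon_2)\cdot\bm k,\nonumber\\
Y&=(\bm\epsilon_1\!\cdot\bm\epsilon_2)(\bm k\cdot\bm G).
\end{align}
The direct and crossed graphs give $-(X\pm Y)/[2E^2(1\mp z)]$. The three-gluon vertex adds $\pm Y/2E^2$ to the two colour orderings. The sum is proportional to
\begin{equation}
\left(\tfrac12\{T^A,T^B\}+\tfrac z2[T^A,T^B]\right)\frac{X+zY}{1-z^2}.
\end{equation}
Summing over $A$ and $B$, the singlet, symmetric octet and antisymmetric octet have weights $\frac23$, $\frac53$ and $3zz'$, and they do not interfere. With $u=zz'$ this gives the colour factors in Eq.~(\ref{H}).

For null $\bm v$ we have $E=m$ and $\bm G=2m\bm s$, where $\bm s=\bm\sigma-\frac12\bm v(\bm\sigma\cdot\bm v)$. Denote components along the unit circular polarization vectors by $\pm$. Then
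\begin{equation}
\frac{X+zY}{2m^2}=\begin{cases}\bm\sigma\cdot\bm v\pm1,&J_z=0,\\ 2v_\pm s_\pm,&J_z=\pm2.\end{cases}
\end{equation}
The term $\pm1$ is the spin singlet amplitude, and the rest is triplet. Since $v_+v_-=-z^2/2$,
\begin{align}
&\tfrac12{\rm Tr}\,s_\pm s'_\mp=1+\tfrac14(z^2+z'^2)+\tfrac14x\,v_\pm v'_\mp,\nonumber\\
&\textstyle\sum_\pm v_\pm v'_\mp=x-u,\nonumber\\
&\textstyle\sum_\pm(v_\pm v'_\mp)^2=(x-u)^2-\tfrac12u^2 .
\end{align}
We normalize so that the singlet gives $1/[(1-z^2)(1-z'^2)]$. The helicity sum for the triplet is then
\begin{equation}
\frac{x+(x-u)\left[2+\frac12(z^2+z'^2)\right]+\frac x2\left[(x-u)^2-\frac12u^2\right]}{(1-z^2)(1-z'^2)} .
\end{equation}

By Eq.~(\ref{avg}), only equal powers of $z$ and $z'$ survive the average over the beam direction. We may therefore replace the denominator by $1-u^2$, and $z^2+z'^2$ by $2u^2$. This gives Eq.~(\ref{D}). At order $x$, the $J_z=0$ and $J_z=\pm2$ terms contribute $x$ and $\frac43x$, which is the ratio $3:4$ used in Section IV.

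Finally, a virtual gluon couples to the pair through $\bm G$. The rotational average is proportional to $\frac12{\rm Tr}\,\bm s\cdot\bm s'=3+x^2/4$, which gives Eq.~(\ref{frag}).

\end{document}
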